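# A short proof that iterated weak dominance is NP-complete in anonymous games with three actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt, Fischer and Holzer proved that solvability and eliminability under iterated weak dominance are NP-complete, even for self-anonymous games with three actions and two payoffs. We give a short proof by a direct reduction from Max-Cut. A single voting game handles both problems, for both stepwise and simultaneous elimination. Its analysis needs one elementary lemma.

## 1. The theorem

Consider a finite game in which all players have the same action set. The game is *anonymous* if each player's payoff depends only on her own action and on how many opponents choose each action. It is *self-anonymous* if her payoff depends only on how many players, herself included, choose each action. Different players may have different payoff functions. Games are given explicitly, by tables of rational payoffs indexed by these counts.

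An action is *(weakly) dominated* by a strategy of the same player if that strategy is at least as good against every surviving action profile of the opponents, and strictly better against at least one. The strategy may use only surviving actions. An *elimination sequence* repeatedly deletes a set of currently dominated actions. It is *stepwise* if it deletes one action at a time. No player ever loses all her actions, since an action maximizing her total payoff over the surviving opponent profiles is undominated.

There are two decision problems.

- **IDS (solvability).** Does some elimination sequence leave each player with exactly one action?
- **IDE (eliminability).** Does some elimination sequence lead to a game in which a given action of a given player is dominated?

**Theorem** (Brandt, Fischer and Holzer [1, Section 6]). *IDS and IDE are NP-complete for anonymous games. Hardness holds even for self-anonymous games with three actions and payoffs in $\{0,1\}$. The same is true of stepwise IDS and IDE. All these statements hold both for dominance by pure strategies and for dominance by mixed strategies.*

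### Previous work

For games with two players and many actions, NP-completeness is due to Gilboa, Kalai and Zemel [5] and to Conitzer and Sandholm [3]. For the theorem above, the only proof we know of is the original one, outlined in [1]; see also the earlier report [2]. It has three layers.

1. Balanced one-in-three 3SAT is reduced to finding a path in a labeled grid whose edges can be matched to distinct labels. One part of the grid enforces a consistent assignment, and a second part checks the clauses.
2. Further vertices and labels are added, because simultaneous deletions can jump across the grid.
3. The labeled grid is realized by a self-anonymous game with three actions.

### What is new

The new contribution is the proof. It has no intermediate path or matching problem, and no gadgets for consistency or for simultaneous deletions.

Our game contains two counters, which decrease as actions are deleted. Each vertex of a graph is assigned a level, and the counter that passes this level first determines the vertex's side of a cut. Two players per edge observe the outcome, and a referee counts the uncut edges. We never need to force the counters along a prescribed route. The cut is well defined simply because the counters cannot increase, however many actions are deleted at once.

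From [1] we take the picture of elimination as shrinking an interval from both ends, and the idea of encoding truth values in the order of deletions. The two players of an edge $uv$ correspond to the standard encoding of a cut edge by the clauses $u\vee v$ and $\neg u\vee\neg v$. The only result we use without proof is the NP-completeness of unweighted Max-Cut [4].

## 2. The reduction

We begin with two standard observations.

**Pure dominance suffices.** With payoffs in $\{0,1\}$, pure and mixed dominance coincide [3]. Indeed, suppose a mixed strategy dominates an action $a$. Every action in its support pays 1 wherever $a$ does, and one of them pays 1 somewhere that $a$ pays 0. That action dominates $a$. So the hardness proof need only consider pure dominance.

**Exact cuts suffice.** A *cut* of a graph is a map $\tau$ from its vertices to $\{+1,-1\}$. Its *size* is the number of edges $uv$ with $\tau(u)\ne\tau(v)$. Given a graph with $m$ edges and an integer $0\le k\le m$, it is NP-complete to decide whether there is a cut of size at least $k$ [4]. Add $m$ disjoint edges on new vertices. Any number of these can be cut, so the new graph has a cut of size exactly $k+m$ if and only if the old graph has one of size at least $k$. Hence it is NP-hard to decide whether a graph has a cut of exactly a given size.

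### The game

Let $G$ be a graph with vertices $1,\dots,n$ and $m$ edges, and let $0\le k\le m$. Put

$$M=2m+1,\qquad H=(4n+2)M.$$

The game $\Gamma$ has $2H+M$ players and three actions: $\mathsf Y$ (yes), $\mathsf N$ (no) and $\mathsf A$ (abstain). For an action profile, define the tallies

$$x=\#\mathsf Y-H,\qquad y=H-\#\mathsf N,\qquad z=\#\mathsf A .$$

For each vertex $w$ and sign $\sigma\in\{+1,-1\}$, define the interval

$$I_w^\sigma=\big[(\sigma-4w)M,\ (\sigma+4w)M\big].$$

Write $\mathbf 1(\cdot)$ for the indicator of a condition. The players are as follows.

- There are $H$ **yes-partisans**, each with payoff $\mathbf 1(\#\mathsf Y\ge H+m)$.
- There are $H$ **no-partisans**, each with payoff $\mathbf 1(\#\mathsf N\ge H+k)$.
- There is one **referee**, with payoff $\mathbf 1(z=m-k+1)$.
- For each edge $uv$ with $u<v$ and each sign $\sigma$, there is a **tester** $(u,v,\sigma)$. Her payoff is 1 if $z>M$, and otherwise it is

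$$\frac{1-\sigma}{2}+\sigma\Big(\mathbf 1(y\in I_v^\sigma)-\mathbf 1(x\in I_u^\sigma)\Big). \tag{1}$$

Since $x-y=M-z$, we have $|x-y|\le M$ whenever $z\le M$. In that case $x\in I_u^\sigma$ implies $y\in I_v^\sigma$, so (1) equals 0 or 1. Thus $\Gamma$ is self-anonymous with payoffs in $\{0,1\}$. Each payoff table has $\binom{2H+M+2}{2}$ entries, so $\Gamma$ can be written down in polynomial time.

We will prove two claims.

**Claim 1.** *If $G$ has a cut of size exactly $k$, then $\Gamma$ is solvable by a stepwise sequence.*

**Claim 2.** *If the referee's action $\mathsf Y$ is eliminable by any sequence, then $G$ has a cut of size at least $k$.*

These claims give all the hardness statements. Take $(G,k)$ to be an instance produced by the padding above. Such a graph has a cut of size at least $k$ if and only if it has one of size exactly $k$, because either condition is equivalent to the original Max-Cut instance being positive.

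The referee is always indifferent between $\mathsf Y$ and $\mathsf N$. A sequence solving $\Gamma$ deletes at least one of these two actions, and just before it first does so, both are dominated. Hence solvability implies eliminability of her action $\mathsf Y$, and likewise in the stepwise setting. By the two claims, each of IDS, IDE, stepwise IDS and stepwise IDE has answer yes exactly when the Max-Cut instance does.

## 3. What a tester observes

The *favorite* action of a yes-partisan is $\mathsf Y$, and that of a no-partisan is $\mathsf N$. A favorite is never worse than another action, so it is never deleted. At any point of an elimination sequence, define the counters

$$
\begin{aligned}
r_{+1}&=\text{the number of no-partisans who still have }\mathsf Y,\\
r_{-1}&=\text{the number of yes-partisans who still have }\mathsf N.
\end{aligned}
$$

Both start at $H$ and never increase.

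Fix a tester $(u,v,\sigma)$. Her *$u$-switch* is the change from $\mathsf A$ to $\mathsf Y$, and her *$v$-switch* is the change from $\mathsf A$ to $\mathsf N$. Call a profile of her opponents *quiet* if fewer than $M$ of them abstain. A switch *can gain* if it raises her payoff against some surviving quiet profile, and *can lose* if it lowers her payoff against some such profile. These definitions apply whether or not her own actions survive.

**Lemma.** *For $w\in\{u,v\}$, the $w$-switch of tester $(u,v,\sigma)$*

- *can gain if $r_\sigma\ge(4w+2)M$, and cannot gain if $r_\sigma\le 4wM$;*
- *can lose if $r_{-\sigma}\ge 4wM$, and cannot lose if $r_{-\sigma}\le(4w-2)M$.*

*Proof.* Against a quiet profile, formula (1) applies both before and after the switch. The $u$-switch raises $x$ by one and fixes $y$. The $v$-switch lowers $y$ by one and fixes $x$. Let $t\in\{x,y\}$ be the tally that moves.

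For a sign $\varepsilon$, the endpoint of $I_w^\sigma$ on side $\varepsilon$ is $\varepsilon e$, where $e=(4w+\varepsilon\sigma)M$. Say that the switch *crosses side $\varepsilon$* if the values of $\varepsilon t$ before and after it are $e$ and $e+1$, in either order. By (1), crossing side $\varepsilon$ changes the payoff by $\varepsilon\sigma$, and the payoff is unchanged if neither side is crossed. So a gain is a crossing of side $\sigma$, where $e=(4w+1)M$. A loss is a crossing of side $-\sigma$, where $e=(4w-1)M$. It remains to show that crossing side $\varepsilon$ is impossible if $r_\varepsilon\le e-M$, and possible if $r_\varepsilon\ge e+M$.

Let $d$ be the number of no-partisans voting $\mathsf Y$ minus the number of yes-partisans voting $\mathsf N$. Then $\varepsilon d\le r_\varepsilon$ in every surviving opponent profile. Counting votes gives

$$
\begin{aligned}
x-d&=\#\{\text{non-partisans voting }\mathsf Y\}-\#\{\text{abstaining yes-partisans}\},\\
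y-d&=\#\{\text{abstaining no-partisans}\}-\#\{\text{non-partisans voting }\mathsf N\}.
\end{aligned}\tag{2}
$$

There are $M$ non-partisans and at most $M$ abstentions, so $|t-d|\le M$ both before and after the switch.

If $r_\varepsilon\le e-M$, then $\varepsilon t\le r_\varepsilon+M\le e$, and side $\varepsilon$ is not crossed.

If $r_\varepsilon\ge e+M$, fix any surviving actions for the $M-1$ non-partisan opponents. Let $j$ of the partisans counted by $r_\varepsilon$ cast the vote opposite to their favorite, and let all other partisans vote their favorite. This profile survives, is quiet, and has $\varepsilon d=j$. By (2), the smaller of the two values of $\varepsilon t$ is $j+c$, where $c$ does not depend on $j$ and $|c|\le M$. The choice $j=e-c$ lies in $[0,r_\varepsilon]$ and gives a crossing. ∎

## 4. From a cut to a solution: proof of Claim 1

Let $\tau$ be a cut of size exactly $k$. Define a target profile $\pi$ in which the partisans vote their favorites, the referee abstains, and tester $(u,v,\sigma)$ plays

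$$
\begin{cases}
\mathsf Y&\text{if }\tau(u)=\sigma,\\
\mathsf N&\text{if }\tau(u)=-\sigma\text{ and }\tau(v)=\sigma,\\
\mathsf A&\text{if }\tau(u)=\tau(v)=-\sigma.
\end{cases}
$$

On each edge, one tester plays $\mathsf Y$. The other plays $\mathsf N$ if the edge is cut, and $\mathsf A$ otherwise. So $\pi$ has

$$\#\mathsf Y=H+m,\qquad \#\mathsf N=H+k,\qquad \#\mathsf A=m-k+1.$$

We delete all actions outside $\pi$, one at a time. At $\pi$, each partisan gets 1 and would get 0 by deviating. Therefore, as long as $\pi$ survives, her favorite dominates both her other actions, and *we may delete them whenever we like*.

First delete $\mathsf A$ for every partisan. From now on, every surviving profile of a tester's opponents is quiet.

Next run stages $w=n,n-1,\dots,1$. At the start of stage $w$, delete partisan actions until

$$r_{\tau(w)}=(4w+2)M,\qquad r_{-\tau(w)}=(4w-2)M.$$

This is possible because both counters are at least $(4w+2)M$ beforehand. For a tester of sign $\sigma$ whose edge contains $w$, the Lemma gives three facts.

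- If $\tau(w)=\sigma$, then in stage $w$ her $w$-switch can gain and cannot lose.
- If $\tau(w)=-\sigma$, then in stage $w$ it can lose and cannot gain.
- In all later stages it can neither gain nor lose, since both counters are at most $(4w-2)M$.

Tester $(u,v,\sigma)$ makes two deletions, neither of which affects the counters. In stage $v$ she still has all three actions. She deletes $\mathsf A$ (dominated by $\mathsf N$) if $\tau(v)=\sigma$, and deletes $\mathsf N$ (dominated by $\mathsf A$) otherwise. Let $b\in\{\mathsf N,\mathsf A\}$ be the one she keeps.

In the later stage $u$, the third fact shows that $b$ pays the same as $\mathsf A$ against every surviving opponent profile. So $\mathsf Y$ dominates $b$ if $\tau(u)=\sigma$, and $b$ dominates $\mathsf Y$ otherwise. She deletes the dominated action and is left with her action in $\pi$.

After stage 1, reduce every partisan to her favorite. The referee now faces exactly $m-k$ abstentions, so $\mathsf A$ dominates both her other actions. Deleting them solves the game. ∎

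## 5. From an elimination sequence to a cut: proof of Claim 2

Take any elimination sequence, with simultaneous deletions allowed, after which the referee's action $\mathsf Y$ is dominated. For each vertex $w$, set $\tau(w)=\sigma$ if at some point of the sequence

$$r_\sigma>4wM>r_{-\sigma}. \tag{3}$$

This cannot happen for both signs, because a counter that is below $4wM$ stays below it. If it happens for neither sign, set $\tau(w)=+1$.

Suppose tester $(u,v,\sigma)$ deletes $\mathsf A$. Just before that step, $\mathsf A$ is dominated by $\mathsf Y$ or by $\mathsf N$. Abstaining pays her 1 against every profile that is not quiet, so the strict improvement occurs against a quiet profile. Thus, for some $w\in\{u,v\}$, her $w$-switch can gain and cannot lose. By the Lemma, (3) holds, and so $\tau(w)=\sigma$.

Consequently, *every edge not cut by $\tau$ has a tester who never deletes $\mathsf A$*, namely the one whose sign differs from the common value of $\tau$ on its endpoints.

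At the end of the sequence, the referee's $\mathsf Y$ must be dominated by $\mathsf A$, since $\mathsf N$ always pays the same as $\mathsf Y$. The strict improvement requires a surviving opponent profile with exactly $m-k$ abstentions. If more than $m-k$ opponents still had $\mathsf A$, one more of them could abstain in this profile. Then $\mathsf Y$ would pay the referee 1 and $\mathsf A$ would pay her 0, contradicting dominance.

So at most $m-k$ testers still have $\mathsf A$. Hence at most $m-k$ edges are uncut, and $\tau$ has size at least $k$. ∎

## 6. Membership in NP

A certificate is an elimination sequence with no empty steps. Its length is at most the total number of actions of all players.

To check that an action is dominated at a given step, first compute the count vectors of the surviving opponent profiles. Start from the zero vector and add the opponents one at a time, trying each surviving action and discarding duplicates. No intermediate set is larger than the player's payoff table, so this takes polynomial time.

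Pure dominance is then checked by comparing table entries. For mixed dominance, use a linear program over the player's mixed strategies on her surviving actions. Require the strategy to pay at least as much as the given action at each surviving count vector, and maximize the sum of the differences. The action is dominated exactly when the optimum is positive.

Thus all the variants lie in NP, which completes the proof of the theorem. ∎

## References

[1] F. Brandt, F. Fischer and M. Holzer. On iterated dominance, matrix elimination, and matched paths. In *Proc. 27th International Symposium on Theoretical Aspects of Computer Science (STACS)*, pages 107–118, 2010. arXiv:1001.0529.

[2] F. Brandt, F. Fischer and M. Holzer. On iterated dominance, matrix elimination, and matched paths. *Electronic Colloquium on Computational Complexity*, Report TR08-077, 2008.

[3] V. Conitzer and T. Sandholm. Complexity of (iterated) dominance. In *Proc. 6th ACM Conference on Electronic Commerce*, pages 88–97, 2005.

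[4] M. R. Garey, D. S. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. *Theoretical Computer Science*, 1(3):237–267, 1976.

[5] I. Gilboa, E. Kalai and E. Zemel. The complexity of eliminating dominated strategies. *Mathematics of Operations Research*, 18(3):553–565, 1993.
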